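# A logarithmic threshold for the modulational instability of vector rogue waves and their backgrounds in nonautonomous settings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study coupled focusing nonlinear Schrödinger equations whose nonlinearity coefficient and parabolic potential vary independently, with no integrability condition. Under a bound on the relative rate of modulation, we prove a nonlinear stability criterion in terms of one number $\Lambda$, computed from a linear oscillator equation. The plane-wave backgrounds of all amplitudes are stable exactly when $\Lambda=0$, and all are unstable exactly when $\Lambda=\infty$. For periodic or kink-like coefficients at most one value of the initial chirp is unstable, and the usual similarity transformation selects that value. The exact nonautonomous vector rogue waves and dark-bright boomerons are stable if and only if the nonlinearity coefficient is square integrable. When they are unstable, one sufficiently strong diverging lens stabilizes them.

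## I. Introduction

Nonlinear Schrödinger (NLS) systems with modulated coefficients describe layered Kerr media and condensates near a Feshbach resonance. When the nonlinearity and the trap obey a compatibility condition, such systems can be mapped to integrable ones [1]. Babu Mareeswaran, Charalampidis, Kanna, Kevrekidis and Frantzeskakis [2] used this map to carry the vector rogue waves and boomerons of Baronio *et al.* [3] into periodic and kink-like settings. In three of their four reported simulations, modulational instability (MI) then destroyed the solution. The remaining one showed no instability. This leaves open when MI must occur, and what happens without the compatibility condition.

For constant coefficients much is now known. Muñoz [4] proved that the scalar Peregrine wave is unstable. The nonlinear stage of MI was determined in Ref. [5] for the scalar equation and in Ref. [6] for the Manakov system, in both cases by inverse scattering.

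For variable coefficients, there are linear and numerical studies of modulated traps and scattering lengths [7], and numerical schemes for stabilizing rogue waves [8]. Exact rogue waves are also known to be sustained when the transformed propagation distance stays bounded [9]. The closest nonlinear theorems known to us concern two particular scalar laws. Segur *et al.* [10] proved stability under linear damping, where the effective nonlinearity decays exponentially. Banica and Vega [11] proved small-data scattering when it is exactly inversely proportional to time.

Here we locate the boundary between stability and instability for general modulations and any number of components. It lies a logarithm beyond the law of Ref. [11], and we determine it up to constant factors. Both sides of the result are nonlinear, and neither uses integrability.

Section II states the criterion and applies it to the settings of Ref. [2]. Section III contains the estimates, and Sec. IV lists open questions.

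## II. Theoretical Model and Analysis

### A. Reduction without an integrability condition

For $E(t,z)\in\mathbb C^N$ and $z\ge0$, consider

$$
iE_z+E_{tt}+2\gamma(z)|E|^2E+\tfrac12F(z)t^2E+R(z)E=0. \tag{1}
$$

Here $\gamma>0$ is $C^1$, $F$ is real and continuous, and $R$ is a continuous Hermitian matrix of detunings and linear couplings. Reference [2] treats $N=2$, constant $R$, and

$$
F=-\frac{\gamma''}{2\gamma}+\frac{\gamma'^2}{\gamma^2}. \tag{2}
$$

We do not assume Eq. (2). Let $\rho$ solve

$$
\rho''=2F\rho,\qquad \rho(0)=1, \tag{3}
$$

and let $z_*\le\infty$ be its first zero. The free parameter $\rho'(0)$ is the initial chirp. We use the lens transformation [7,12]

$$
E=\frac{a}{\sqrt\rho}\,e^{i\rho't^2/(4\rho)+2iB}\,V(z)\,u(T,Z),\qquad T=\frac t\rho,\qquad Z=\int_0^z\rho^{-2},
$$

where $a>0$, $V'=iRV$, $V(0)=I$ and $B=\int_0^Zg$. Substitution gives

$$
iu_Z+u_{TT}+2g\,n\,u=0,\qquad n=|u|^2-1,\qquad g=a^2\gamma\rho, \tag{4}
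$$

on $0\le Z<Z_*=\int_0^{z_*}\rho^{-2}$. The *background* is $u\equiv\mathbf e$, a unit vector, and $n$ is the relative deviation of the total intensity from it. Condition (2) says that $\gamma(0)/\gamma$ solves Eq. (3). For that choice of $\rho$, $g$ is constant.

A solution is *admissible* if $u(0)\in H^1_{\rm loc}$ and $u(0)-\mathbf e_\pm\in H^1(\mathbb R_\pm)$ for some unit vectors $\mathbf e_\pm$. The standard contraction argument [13] gives a unique local solution in $u(0)+H^1$. It depends continuously on the data and on forcing in $L^1_ZH^1$, and it continues as long as $\|u\|_\infty$ stays bounded.

An admissible solution $u$ on $[0,Z_*)$ is *stable* if all solutions $v$ with $\|v(0)-u(0)\|_{H^1}$ small exist on $[0,Z_*)$ and

$$
\sup_{T,Z}\big||v|^2-|u|^2\big|\to0\quad\text{as}\quad\|v(0)-u(0)\|_{H^1}\to0 .
$$

It is *unstable* if arbitrarily small initial perturbations make this supremum exceed a fixed $\varepsilon_0>0$. If $z_*<\infty$, the background itself focuses at $z_*$, and stability is measured relative to it.

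### B. The stability criterion

Define

$$
s=\begin{cases}1+Z,&Z_*=\infty,\\ Z_*-Z,&Z_*<\infty,\end{cases}\qquad
\tilde\rho=\rho s,\qquad
\Lambda=\limsup_{z\to z_*}\frac{\gamma\tilde\rho}{|\ln(\tilde\rho/\rho)|}. \tag{5}
$$

The function $\tilde\rho$ is a second solution of Eq. (3), and $a^2\Lambda=\limsup gs/|\ln s|$. We call the modulation *regular* if

$$
K:=\sup\frac{s|g_Z|}{g}=\sup\rho\tilde\rho\,\big|(\ln\gamma\rho)'\big|<\infty .
$$

Regularity does not require $g$ to be monotone.

**Theorem 1.** *There are absolute constants $c,C_1>0$ with the following properties.*

*(i) If the modulation is regular and $a^2\Lambda<c$, the background is stable.*

*(ii) If the modulation is regular and $a^2\Lambda>C_1(1+K)^2$, every admissible solution on $[0,Z_*)$ is unstable, with an absolute $\varepsilon_0$.*

*(iii) If $Z_*=\infty$ and $g$ is periodic, every admissible solution on $[0,\infty)$ is unstable.*

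For regular modulations, therefore, **backgrounds of all amplitudes are stable if and only if $\Lambda=0$, and all are unstable if and only if $\Lambda=\infty$.** In between, weak backgrounds are stable and strong ones are unstable.

All three cases occur. Take $F=0$, $\rho=1$ and $\gamma=\ln^r(e+z)/(1+z)$. Every amplitude is stable for $r<1$, every amplitude is unstable for $r>1$, and the amplitude decides for $r=1$.

When $Z_*<\infty$, solutions far from the background can also be controlled.

**Proposition 1.** *Let $Z_*<\infty$ and $U\ge1$. Suppose that the modulation is regular, or that $g=h(1/s)/s$ with $h$ periodic and $C^1$. There is $s_*>0$, depending only on $U$ and on $K$ or $h$, with the following property. Assume that $s_0=s(Z_0)\le s_*$ and*

$$
\|u(Z_0)\|_\infty\le U,\qquad \|u_T(Z_0)\|_2\le s_0^{-1/32},\qquad U^2gs\le c\ln(1/s)\ \text{ for } s\le s_0. \tag{6}
$$

*Then the admissible solution $u$ exists up to $Z_*$, and*

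$$
\|n(Z)-n(Z')\|_\infty\le CU^2s(Z')^{3/16}\qquad(Z_0\le Z'\le Z<Z_*). \tag{7}
$$

*If the first two inequalities in Eq. (6) are strict, $u$ is stable.*

### C. Nonlinearity management of rogue waves

We call the coefficients *periodic* if $\gamma$ and $F$ have a common period. We call them *kink-like* if $\gamma$, $1/\gamma$ and $z\gamma'$ are bounded and $\int_0^\infty z|F|\,dz<\infty$. These classes contain the examples $\gamma=1+\varepsilon\cos z$, $|\varepsilon|<1$, and $\gamma=2+\tanh\varepsilon z$ of Ref. [2], with their traps.

**Theorem 2.** *For periodic or kink-like coefficients and any $a>0$, the background is unstable if $z_*=\infty$ and $\int_0^\infty\rho^{-2}=\infty$. It is stable in every other case.*

Once one such $\rho$ exists, the other positive solutions of Eq. (3) are $\rho(1+bZ)$ with $b>0$, and for them the integral converges. So **at most one chirp is unstable**. Under Eq. (2) it is that of $\rho=\gamma(0)/\gamma$, which is the background of the exact solutions.

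We derive Theorem 2 from Theorem 1 and Proposition 1. If $z_*<\infty$, then $\rho$ has a simple zero, $s\to\infty$, and $\tilde\rho$ is bounded. Hence $K=\sup\tilde\rho\,|\rho\gamma'/\gamma+\rho'|<\infty$ and $\Lambda=0$. It remains to treat $z_*=\infty$.

#### 1. Periodically modulated coefficients

Equation (3) is now nonoscillatory, and Floquet theory [14] leaves two possibilities.

In the first, it has solutions $e^{\pm\omega z}p_\pm(z)$ with $\omega>0$ and $p_\pm$ positive and periodic. Then $\rho\asymp e^{\pm\omega z}$ and $\tilde\rho\asymp e^{\mp\omega z}$. Both $\rho\tilde\rho$ and $(\ln\gamma\rho)'$ are bounded, so $K<\infty$. Growing $\rho$ gives $Z_*<\infty$ and $\Lambda=0$. Decaying $\rho$ gives $Z_*=\Lambda=\infty$.

In the second, there is a positive periodic solution $p$ with $p(0)=1$, and

$$
\rho=p\,(1+b\zeta),\qquad \zeta=\int_0^zp^{-2},\qquad b\ge0 .
$$

For $b=0$, $g$ is periodic in $Z$ and Theorem 1(iii) applies. For $b>0$,

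$$
1/s=b+b^2\zeta,\qquad g=\frac{a^2\gamma p}{b\,s}. \tag{8}
$$

Since $\gamma p$ is periodic in $\zeta$, Proposition 1 with $U=2$ and small $s_0$ gives stability.

#### 2. Kink-like coefficients

Because $\int z|F|<\infty$, Eq. (3) has one solution tending to $1$ with derivative $o(1/z)$, and another asymptotic to $z$ with derivative tending to $1$ [15]. So either $\rho\asymp1$ and $\tilde\rho\asymp z$, or $\rho\asymp z$ and $\tilde\rho\asymp1$. In both cases $(\ln\gamma\rho)'=O(1/z)$, and so $K<\infty$. The first case has $Z_*=\Lambda=\infty$. The second has $Z_*<\infty$ and $\Lambda=0$. This proves Theorem 2.

#### 3. The exact rogue waves and boomerons

The solutions of Refs. [2,3] are globally smooth and approach their limits at the rate $T^{-2}$ or faster, together with their derivatives. They are therefore admissible once their Galilean boost is removed. The boost does not affect stability.

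**Theorem 3.** *Assume Eq. (2), and take any of these solutions.*

*(i) It is stable if $\int_0^\infty\gamma^2dz<\infty$, and unstable otherwise.*

*(ii) In the unstable case, multiply $E$ at any $z=z_1$ by $e^{ibt^2/4}$. For all large $b$, the resulting solution of the same Eq. (1) is stable. Its profile $n(T,Z)$ stays forever within $O(b^{-3/16})$ of the profile at $z_1$.*

*Proof.* Here $g$ is constant and $Z_*=\gamma(0)^{-2}\int_0^\infty\gamma^2$. If $Z_*<\infty$, stability is continuous dependence on the compact interval $[0,Z_*]$. Otherwise Theorem 1(iii) applies.

For (ii), take $z_1$ as the origin and put $p=\gamma(z_1)/\gamma$. The lens replaces $p$ by $p(1+b\zeta)$ and leaves the datum for $u$ unchanged. By Eq. (8), $s(0)=1/b$, $K=1$ and $gs=O(1/b)$. Thus Eq. (6) holds strictly at $Z_0=0$, for a fixed $U>\|u(0)\|_\infty$ and all large $b$. ∎

In particular, all four solutions simulated in Ref. [2] are unstable, including the apparent exception. The maximal linear gain of their background is $e^{2B}$. In the notation of that paper, $B=(a_1^2+a_2^2)\zeta_1^2\int_{-3}^{z_f}\gamma^2dz$. Evaluating this integral for the published parameters gives:

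| Run in Table I of Ref. [2] | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $2B$ | 29 | 8.7 | 40 | 54 |
| MI reported there | yes | no | yes | yes |

This suggests that the second run ended before discretization errors had grown enough to be visible.

## III. Stability Analysis

### A. Linearization

Write $u=(1+w)\mathbf e+w_\perp$, with $w_\perp$ orthogonal to $\mathbf e$. The linearized equation for $w_\perp$ is the free Schrödinger equation. If $w_\perp=0$, then

$$
iw_Z+w_{TT}+4g\operatorname{Re}w=-2g\,(w^2+2|w|^2+|w|^2w). \tag{9}
$$

Set $(\operatorname{Re}w,\operatorname{Im}w)=\int x(\xi)e^{i\xi T}d\xi$ and $\kappa=\xi^2$. From now on a prime means $d/dZ$. The linear part of Eq. (9) is

$$
x_1'=\kappa x_2,\qquad x_2'=(4g-\kappa)x_1. \tag{10}
$$

Since $(|x|^2)'\le4g|x|^2$, its propagator satisfies

$$
\|S_\kappa(Z,Z_0)\|\le e^{2(B(Z)-B(Z_0))}\qquad(Z\ge Z_0). \tag{11}
$$

### B. Stability on an infinite interval

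We prove Theorem 1(i) for $Z_*=\infty$. There is $m_0\ge1$ such that $gs\le m(s):=m_0+c\ln s$. Constants in this subsection may depend on $K$ and $m_0$. We claim that

$$
\|S_\kappa(Z,Z_0)\|\le C\min\{s(Z)^{1/9},\ 1+|\xi|^{-4/9}\}. \tag{12}
$$

Let $s_\kappa$ be the least $s\ge1$ with $\kappa s\ge8m(s)$. Then $s_\kappa\le C(1+\kappa^{-2})$.

For $s\ge s_\kappa$ we have $4g/\kappa\le1/2$. The form $Q=(1-4g/\kappa)|x_1|^2+|x_2|^2$ is then comparable to $|x|^2$, and $|Q'|\le8|g'|Q/\kappa$. Moreover

$$
\int_{s_\kappa}^\infty|g'|\,ds\le 2K\,m(s_\kappa)/s_\kappa\le K\kappa/4 .
$$

So this range contributes a bounded factor.

The earlier range, if there is one, ends at $\bar s=\min(s(Z),s_\kappa)$. Put $\bar m=m(\bar s)$ and $\sigma=s/\bar s$. In this range $\kappa\le8\bar m/\bar s$ and $|4g-\kappa|\le8\bar m/s$. Hence $W=|x_1|+\sigma^{1/20}|x_2|$ obeys

$$
W_\sigma\le\Big(8\bar m\,\sigma^{-19/20}+\frac1{20\sigma}\Big)W .
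$$

Thus $|x|$ grows by at most $C\bar s^{1/10}e^{160\bar m}$. This is at most $C\bar s^{1/9}$ if $160c\le1/90$, which proves Eq. (12).

Let $v=u-\mathbf e$, and let $g\mathcal N$ denote the terms of Eq. (4) that are nonlinear in $v$. While $\|v\|_\infty\le1$, we have $\|\mathcal N\|_{H^1}\le C\|v\|_\infty\|v\|_{H^1}$. Define

$$
\Phi(Z)=\|v(0)\|_{H^1}+\int_0^Zg\,\|\mathcal N\|_{H^1}.
$$

The function $(1+|\xi|^{-4/9})/(1+|\xi|)$ is square integrable. Duhamel's formula and Eq. (12) therefore give

$$
\|v\|_\infty\le C\Phi,\qquad \|v\|_{H^1}\le Cs^{1/9}\Phi .
$$

On an interval $D\le s\le2D$, use $|v_Z-iv_{TT}|\le Cg|v|$ and the Strichartz estimate [13]. The latter bounds the $L^4_ZL^\infty_T$ norm by the $L^2$ norm of the datum plus the $L^1_ZL^2_T$ norm of the forcing. It yields $\|v\|_{L^4L^\infty}\le Cm(2D)D^{1/9}\Phi$.

By Hölder's inequality, this interval adds at most $Cm(2D)^2D^{2/9-1/4}\Phi^2$ to $\Phi$. Summing over dyadic $D$ gives $\Phi\le\|v(0)\|_{H^1}+C\Phi^2$. For small data, continuity gives $\Phi\le2\|v(0)\|_{H^1}$ for all $Z$. ∎

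### C. Stability on a finite interval

We prove Proposition 1. With $u=\mathbf e$ and $U$ slightly above $1$, it gives Theorem 1(i) for $Z_*<\infty$. As in modified scattering on a zero background [16], the phase may diverge, so we estimate the intensity separately.

Replacing $(u,n,g)$ by $(u/U,\,n/U^2,\,U^2g)$, we may assume $\|u(Z_0)\|_\infty\le1$ and $gs\le m(s):=c\ln(1/s)$. Now $n=|u|^2-U^{-2}$. Take $s_*$ so small that $m(s_0)\ge1$. We work on an interval starting at $Z_0$ on which

$$
\|u\|_\infty\le2,\qquad\|u_T\|\le s^{-1/16}, \tag{13}
$$

and improve both bounds. Unmarked norms are in $L^2$. Constants $C$ are absolute, while $\tilde C$ may depend on $U$ and on $K$ or $h$.

Fix a large absolute constant $L$. Define $s_k$ by $k^2s_k=Lm(s_k)$, and $k_0$ by $s_{k_0}=s_0$. Then $s_k\ge k^{-2}$ for $k\ge k_0$. Let $\Pi_k$, $k=k_0,2k_0,\dots$, be a smooth dyadic partition of frequencies with real even symbols. The first block covers $|\xi|\le2k_0$, and the others cover $k/2\le|\xi|\le2k$.

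The inequality $|f(T)-f(T')|\le\|f_T\|\,|T-T'|^{1/2}$ gives the commutator bound $\|[\Pi_k,f]\|_{L^2\to L^2}\le Ck^{-1/2}\|f_T\|$. Put

$$
y=\Pi_ku_T,\qquad A=\Pi_kn_T,\qquad \delta=k^{-1/2}s^{-1/8}.
$$

Equation (4) and the conservation law $n_Z=-2\partial_T\operatorname{Im}(u^\dagger u_T)$ give, with errors in $L^2$,

$$
\begin{aligned}
y_Z&=iy_{TT}+2ig(ny+Au)+O(g\delta),\\
A&=2\operatorname{Re}(u^\dagger y)+O(\delta),\qquad \|A_Z\|\le Ck^2(\|y\|+\delta).
\end{aligned} \tag{14}
$$

*Step 1: the dispersive range $s\ge s_k$, for $k>k_0$.* Here $g\le k^2/L$ and $\delta\le k^{-1/4}$. Let $\tilde y=\partial_T^{-1}y$ and

$$
I=\|y\|^2+k^{-1/4},\qquad X=\operatorname{Im}\int(u^\dagger y)^2,\qquad Y=\operatorname{Re}\int(u^\dagger\tilde y)^2 .
$$

Then $|X|+k^2|Y|\le CI$, and

$$
I'=4gX+O(gk^{-1/8}I),\qquad Y'=2X+O\big((gk^{-2}+k^{-1/4})I\big),\qquad X'=O(k^2I). \tag{15}
$$

The first relation follows directly from Eq. (14). For the second, insert $\tilde y_Z=iy_T+O(gk^{-1}I^{1/2})$ and $u_Z=iu_{TT}+2ignu$, and integrate by parts once. The leading term is $\operatorname{Re}[-2i\int(u^\dagger y)^2]=2X$. Since $\|\tilde y\|_\infty\le Ck^{-1/2}\|y\|$, the terms containing $u_T$ are at most

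$$
C\big(k^{-1/2}\|u_T\|+k^{-1}\|u_T\|^2\big)\|y\|^2\le Ck^{-1/4}I .
$$

The same computation with $y$ in place of $\tilde y$ gives the third relation.

Split $g=g_1+G'$, with $|g_1|\le m/s$ and $G$ small. For large $L$, the quantity $\mathcal E=I-2g_1Y-4GX$ lies between $I/2$ and $2I$. The terms in $X$ cancel in its derivative, so

$$
|\mathcal E'|\le C\Big(\frac{m}{sk^{1/8}}+\frac{m^2}{k^2s^2}+\frac{|g_1'|}{k^2}+k^2|G|\Big)\mathcal E. \tag{16}
$$

Between $s_0$ and $s$, the first two terms integrate to at most $C$ and $m(s)/L$. The last two integrate to at most $\tilde C$ with the following choices.

- In the regular case take $G=0$. Then $|g'|\le Km/s^2$.
- If $g=h(1/s)/s$, take $G=0$ while $s\ge1/k$, where $|g'|\le\tilde Cs^{-3}$ suffices. For $s\le1/k$, let $\bar h$ be the mean of $h$ and $H$ a periodic primitive of $h-\bar h$. Restart the estimate with $G=sH(1/s)$ and $g_1=\bar h/s+H(1/s)$. Then $|G|\le\tilde Cs$ and $|g_1'|\le\tilde Cs^{-2}$, and the splitting is allowed for small $s_*$.

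Throughout the dispersive range we therefore have

$$
\|y\|+\|A\|\le\tilde Ce^{Cm(s)}\big(\|y(Z_0)\|+k^{-1/8}\big). \tag{17}
$$

*Step 2: the range $s\le s_k$, for $k\ge k_0$.* Equation (14) gives $\|y\|'\le Cg(\|A\|+\delta)$. Put $\sigma=s/s_k$ and $W=\|A\|+\sigma^{1/2}\|y\|$. The weight decreases as $Z$ grows, so

$$
-W_\sigma\le Cm(s_k)\,\sigma^{-1/2}(1+|\ln\sigma|)\,\big(W+k^{-1/4}\sigma^{-1/8}\big).
$$

Both coefficients are integrable on $(0,1)$. By Gronwall's inequality, the bound (17) persists for $\|A\|$, with larger constants.

*Step 3: closing the estimates.* Fix $c$ so small that $e^{Cm(s)}\le s^{-1/64}$. Summing squares over $k$ gives $\|n_T\|\le\tilde Cs^{-3/64}$. Since $\|u_T\|'\le4g\|n_T\|$, for small $s_*$ we obtain

$$
\|u_T\|\le\tilde Cs^{-3/64}\ln(1/s)\le\tfrac12s^{-1/16}.
$$

Next take $Z_1\le Z_2$ with $s_1=s(Z_1)\le2s(Z_2)$, and set $f=\int_{Z_1}^{Z_2}\operatorname{Im}(u^\dagger u_T)\,dZ$. Then $n(Z_2)-n(Z_1)=-2f_T$. By Eq. (13), $\|f\|\le Cs_1^{15/16}$ and $\|f_{TT}\|\le Cs_1^{-1/16}$. Hence

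$$
\|f_T\|_\infty\le C\|f\|^{1/4}\|f_{TT}\|^{3/4}\le Cs_1^{3/16}.
$$

A dyadic sum gives Eq. (7), and also $\|u\|_\infty^2\le1+Cs_0^{3/16}<4$. Both bounds in Eq. (13) have improved, so they hold up to $Z_*$.

Finally, strict inequalities in Eq. (6) persist under small perturbations of the initial data. Use Eq. (7) for both solutions close to $Z_*$, and continuous dependence on the remaining compact interval. This proves stability. ∎

### D. Instability

We work with even solutions of Eq. (9), for which $x(\xi)$ is real. The Wiener norm $\|w\|_{\mathcal A}=\int|x|\,d\xi$ is submultiplicative and dominates $\|w\|_\infty$. We also use $\tau=B(Z)$ as a time variable. The first lemma is the usual passage from linear to nonlinear growth [17].

**Lemma 1.** *On $[\tau_1,\tau_2]$, suppose that $\|S_\kappa(\tau,\tau_0)\|\le C_0e^{\lambda(\tau-\tau_0)}$ for all $\kappa$ and $\tau\ge\tau_0$. Let $\ell$ solve the linearized equation, and let $\mu>0$ satisfy $\mu_\tau\ge\nu\mu$ with $3\nu>2\lambda>0$. Assume*

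$$
\|\ell\|_{\mathcal A}\le C_0\mu,\qquad \mu(\tau_2)=\varepsilon,\qquad \operatorname{Re}\ell(0,\tau_2)\ge\varepsilon/4,\qquad \|(w-\ell)(\tau_1)\|_{\mathcal A}\le\mu(\tau_1)^{3/2}.
$$

*If $\varepsilon$ is small in terms of $C_0,\lambda,\nu$, then $w$ exists up to $\tau_2$ and $n(0,\tau_2)\ge\varepsilon/4$.*

*Proof.* While $\|w\|_{\mathcal A}\le2C_0\mu$, Duhamel's formula gives

$$
\|w-\ell\|_{\mathcal A}\le C_0e^{\lambda(\tau-\tau_1)}\mu(\tau_1)^{3/2}+C\int_{\tau_1}^\tau e^{\lambda(\tau-\tau_0)}\mu(\tau_0)^2d\tau_0\le C\mu^{3/2}.
$$

For small $\varepsilon$ this closes the bound. At the final time, $n\ge2\operatorname{Re}w\ge\varepsilon/2-C\varepsilon^{3/2}$ at $T=0$. ∎

The hypothesis of Theorem 1(ii) supplies late intervals of large gain. The perturbation, however, must be imposed at $Z=0$. On its way it may cross many stable and unstable ranges, and its harmonics may outgrow it. The next lemma delivers a seed at a prescribed time, whatever happens earlier. It combines a high-order expansion, in the spirit of Grenier [18], with a boundary value problem in $Z$.

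**Lemma 2.** *There is an absolute exponent $r$ such that the following holds for large $D$, with $P=D^r$ and $\alpha=(8P^2)^{-5}$. Suppose that $D^{-1}\le Z_1\le D$ and that $D^{-1}\le g\le D$ on $[0,Z_1]$. Then there exist:*

- *an even density $\chi\ge0$ with $\int\chi=1$, supported where $1.99\le\xi^2/g(Z_1)\le2.06$;*
- *on that support, real solutions $\phi(\xi,Z)$ of Eq. (10), with $|\phi|\le P$ on $[0,Z_1]$ and $\phi_1+\phi_2=1$ at $Z_1$;*
- *an even solution $w$ of Eq. (9) with $\|w(0)\|_{H^1}\le1/D$ and $\|(w-\ell)(Z_1)\|_{\mathcal A}\le\alpha^{3/2}$, where $\ell$ is the linear solution with amplitude $x=\alpha\chi\phi$.*

*Proof.* Equation (10) is the eigenvalue equation $\mathcal Hx=\kappa x$ for the Dirac operator

$$
\mathcal Hx=(-x_2'+4gx_1,\ x_1').
$$

Impose $x_1+x_2=0$ at $Z=0$ and at $Z=Z_1$. Then $\mathcal H$ is self-adjoint in $L^2(0,Z_1;\mathbb C^2)$. For $g=0$ its eigenvalues are simple and form the set $\pi\mathbb Z/Z_1$. The potential has norm at most $4D$, so $\mathcal H$ has at most $CD^8$ eigenvalues of modulus at most $4D^7$.

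*Choice of the wave number.* Let $J=\lceil D^3\rceil$, and consider $k^2\in[2g(Z_1),\,2.05g(Z_1)]$. Exclude those values for which some $l^2k^2$, $1\le l\le J$, lies within $D^{-10}$ of the spectrum. The excluded set has measure at most $CD^{-2}\sum_l l^{-2}$, which is less than the length of the interval. Fix a remaining $k>0$.

Put $\eta=D^{-18}$. The bands $|\xi-lk|\le J\eta$, $|l|\le J$, are disjoint. On those with $l\ne0$, $\xi^2$ stays at distance at least $D^{-10}/2$ from the spectrum.

*The forced problem.* Add a source $f$ to Eq. (10). On the bands with $l\neq0$, solve with the boundary conditions above. Self-adjointness gives $\|x\|_{L^2_Z}\le2D^{10}\|f\|_{L^2_Z}$, and the equation then bounds $x'$. Hence

$$
\sup_Z|x|\le D^C\sup_Z|f|. \tag{18}
$$

On the band $l=0$, solve with zero initial data. There $\kappa\le CD^{-30}$, and the propagator for $\kappa=0$ has norm at most $1+4D^2$. So Eq. (18) holds on this band too.

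Let $\chi$ be the normalized indicator function of $\big||\xi|-k\big|\le\eta$. Let $\phi$ solve Eq. (10) with $\phi_1+\phi_2$ equal to $0$ at $Z=0$ and to $1$ at $Z_1$. Subtracting a linear function of $Z$ and using Eq. (18) gives $|\phi|\le D^C$. By uniqueness, these constructions preserve reality and evenness in $\xi$.

*The expansion.* Insert $w_{\rm app}=\sum_{j=1}^J\alpha^jw_j$ into Eq. (9), where $w_1$ has amplitude $\chi\phi$. The source for $w_j$ is supported within $j\eta$ of the points $lk$, $|l|\le j$. Each order can therefore be solved as above.

Let $M_j$ be the $L^1_\xi\cap L^2_\xi$ norm of $\sup_Z|\hat w_j|$. For a large absolute $r$, Young's inequality and Eq. (18) give

$$
M_1\le P,\qquad M_j\le P\Big(\sum_{j_1+j_2=j}M_{j_1}M_{j_2}+\sum_{j_1+j_2+j_3=j}M_{j_1}M_{j_2}M_{j_3}\Big).
$$

Put $\alpha_0=1/(8P^2)$. Induction on the partial sums gives $\sum_jM_j\alpha_0^j\le2P\alpha_0\le1$. Since $\alpha=\alpha_0^5$, in the same norm $w_{\rm app}$ is at most $\alpha_0^4$ and $w_{\rm app}-\ell$ is at most $\alpha_0^8$. The residual in Eq. (9) has Wiener norm at most $Cg\alpha_0^{4(J+1)}$.

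Let $w$ be the exact solution with datum $w_{\rm app}(0)$. We have $B(Z_1)\le D^2$ and $J\ge D^3$. Equation (11) and Gronwall's inequality therefore give, on $[0,Z_1]$,

$$
\|w-w_{\rm app}\|_{\mathcal A}\le e^{CD^2}\alpha_0^{4(J+1)}\le\alpha_0^8 .
$$

Finally, $2\alpha_0^8\le\alpha^{3/2}$ and $\|w(0)\|_{H^1}\le C(1+Jk)\alpha_0^4\le1/D$. ∎

**Proof of Theorem 1(ii) for the background.** Choose $Z_1$ arbitrarily close to $Z_*$ such that $g(Z_1)s_1\ge C_1(1+K)^2|\ln s_1|$, where $s_1=s(Z_1)$. Put $\ln D=(1+K)|\ln s_1|$. Regularity gives $|\ln g|\le K|\ln s_1|+O(1)$ on $[0,Z_1]$, so Lemma 2 applies.

On the window $|Z-Z_1|\le s_1/(50(1+K))$, $g$ stays within five percent of $g(Z_1)$. Each half of the window has $\tau$-length at least $(C_1/60)\ln D$.

Set $\phi_\pm=\phi_1\pm\phi_2$ and $\theta=\xi^2/g-2$. In the window, $|\theta|\le1/4$ on the support of $\chi$, and

$$
\partial_\tau\phi_+=2\phi_+-\theta\phi_-,\qquad \partial_\tau\phi_-=-2\phi_-+\theta\phi_+ .
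$$

It follows that $\partial_\tau(\phi_-^2-\phi_+^2)\le-3(\phi_-^2-\phi_+^2)$. Integrating over the first half of the window gives $\phi_-^2-1\le2P^2D^{-C_1/20}\le3$ at $Z_1$, if $C_1$ is large.

Hence $q=\phi_-/\phi_+$ satisfies $|q|\le2$ at $Z_1$. It obeys $q_\tau=-4q+\theta(1+q^2)$, so $|q|_\tau\le-3/2$ whenever $1/2\le|q|\le2$. Thus $|q|\le2$ on the second half of the window, and $|q|\le1/2$ after one unit of $\tau$.

Define $\mu=\alpha\int\chi\phi_+\,d\xi$, which equals $\alpha$ at $Z_1$. On the second half,

$$
\tfrac32\mu\le\mu_\tau\le\tfrac52\mu,\qquad\|\ell\|_{\mathcal A}\le2\mu .
$$

After one unit of $\tau$ we also have $\operatorname{Re}\ell(0,\tau)\ge\mu/4$.

Fix the absolute $\varepsilon$ of Lemma 1 for $C_0=2$, $\lambda=2$ and $\nu=3/2$. The function $\mu$ reaches $\varepsilon$ after a time between $1$ and $\frac23\ln(1/\alpha)=O(\ln D)$. For a large absolute $C_1$ this happens inside the window. Equation (11) and Lemma 1 give $n(0,Z_2)\ge\varepsilon/4$ at some $Z_2<Z_*$. Meanwhile $\|w(0)\|_{H^1}\le1/D$, which tends to zero as $Z_1\to Z_*$. ∎

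**Proof of Theorem 1(iii) for the background.** Equation (10) is periodic in $\tau$. Let $\lambda_*\le2$ be the supremum of its Floquet growth rates over $\kappa$. For $0<\kappa<4\min g$, the identity

$$
(x_1x_2)'=\kappa x_2^2+(4g-\kappa)x_1^2
$$

forces exponential growth, so $\lambda_*>0$. By Eq. (11), the monodromy matrices are bounded uniformly in $\kappa$. Their Schur triangular forms give $\|S_\kappa(\tau,\tau_0)\|\le C(1+\tau-\tau_0)e^{\lambda_*(\tau-\tau_0)}$.

Take $\lambda=1.1\lambda_*$ and $\nu=0.8\lambda_*$. Choose a short closed interval of $\kappa>0$ on which the growth rate exceeds $\nu$. There the growing Floquet solution $\phi$ can be taken real and continuous in $\kappa$. After shrinking the interval, $\phi_1(\xi,\bar\tau)\ne0$ on it for some fixed $\bar\tau$. Let $\chi$ be a bounded even probability density on the corresponding values of $\xi$.

Let $\tau_2$ exceed $\bar\tau$ by many periods, and let $\ell$ have amplitude $\varepsilon\chi\,\phi(\xi,\tau)/\phi_1(\xi,\tau_2)$. Lemma 1 applies on $[0,\tau_2]$ with $\mu=\varepsilon e^{\nu(\tau-\tau_2)}$ and $w(0)=\ell(0)$, and its constants do not depend on $\tau_2$. The initial $H^1$ norm is $O(e^{-\nu\tau_2})$, which tends to zero. ∎

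**From the background to every admissible solution.** Let $u$ be admissible on $[0,Z_*)$. Let $w$ be one of the solutions just constructed on $[0,Z_2]$, and put $\psi=w(T-T_0,Z)\,\mathbf e_+$.

Then $u+\psi$ solves Eq. (4) up to a polynomial residual. Every monomial of this residual contains a factor from $u-\mathbf e_+$ and a factor from $\psi$. Since $u$ is bounded, $u\to\mathbf e_+$ as $T\to+\infty$, and $u_T\in L^2$, the residual tends to zero in $L^1(0,Z_2;H^1)$ as $T_0\to\infty$.

For large $T_0$, the solution $v$ with datum $u(0)+\psi(0)$ therefore exists up to $Z_2$. It satisfies $|v|^2-|u|^2\ge\varepsilon/8$ at $(T_0,Z_2)$. This completes the proof of Theorem 1. ∎

## IV. Conclusions and Future Challenges

For regular modulations, MI in the nonautonomous vector NLS system is decided by comparing $a^2\gamma\tilde\rho$ with $|\ln(\tilde\rho/\rho)|$. In periodic and kink-like media the instability is confined to at most one chirp, and the reduction to the Manakov system selects it. This accounts for the prevalence of MI in Ref. [2]. It also leads to a remedy: a strong diverging lens applied at the peak preserves the relative intensity profile of a rogue wave or boomeron on an expanding background.

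Several questions remain open. The constants $c$ and $C_1$ are far apart, and we have not shown that there is a single critical amplitude when $0<\Lambda<\infty$. The tolerated perturbation must shrink as the chirp approaches its unstable value, and its size would matter in experiments. Finally, our destabilizing perturbations are placed far from the rogue wave and are followed only to a fixed amplitude. Describing the soliton train that emerges from the peak in a nonintegrable medium will require other methods.

## References

[1] V. N. Serkin, A. Hasegawa and T. L. Belyaeva, Phys. Rev. Lett. **98**, 074102 (2007).

[2] R. Babu Mareeswaran, E. G. Charalampidis, T. Kanna, P. G. Kevrekidis and D. J. Frantzeskakis, Phys. Rev. E **90**, 042912 (2014); arXiv:1407.1336.

[3] F. Baronio, A. Degasperis, M. Conforti and S. Wabnitz, Phys. Rev. Lett. **109**, 044102 (2012).

[4] C. Muñoz, *Instability in nonlinear Schrödinger breathers*, arXiv:1608.08169.

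[5] G. Biondini and D. Mantzavinos, Commun. Pure Appl. Math. **70**, 2300 (2017).

[6] H. Zhang, X. Geng, B. Xue and M. Jia, arXiv:2610.37183.

[7] G. Theocharis *et al.*, Phys. Rev. A **67**, 063610 (2003); Z. Rapti *et al.*, arXiv:cond-mat/0404664.

[8] J. Cuevas-Maraver *et al.*, arXiv:1711.08220.

[9] C.-Q. Dai, G.-Q. Zhou and J.-F. Zhang, Phys. Rev. E **85**, 016603 (2012).

[10] H. Segur, D. Henderson, J. Carter, J. Hammack, C.-M. Li, D. Pheiff and K. Socha, J. Fluid Mech. **539**, 229 (2005).

[11] V. Banica and L. Vega, J. Eur. Math. Soc. **14**, 209 (2012); see also arXiv:1202.1106.

[12] R. Carles, *Nonlinear Schrödinger equation with time dependent potential*, arXiv:0910.4893.

[13] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003); C. Gallo, Adv. Differential Equations **9**, 509 (2004).

[14] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, 1966).

[15] P. Hartman, *Ordinary Differential Equations* (Wiley, 1964), Chap. XI.

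[16] N. Hayashi and P. I. Naumkin, Amer. J. Math. **120**, 369 (1998).

[17] Y. Guo and W. A. Strauss, Commun. Pure Appl. Math. **48**, 861 (1995).

[18] E. Grenier, Commun. Pure Appl. Math. **53**, 1067 (2000).
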